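\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eu}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Roller coasters in Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$h^*$-polynomials, integer decomposition property, unimodality,
smooth polytopes, compressed polytopes, Pl\"unnecke's inequality.}
\subjclass[2020]{Primary: 52B20; Secondary: 05A20, 05A16, 13D40.}

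\begin{document}

\begin{abstract}
Ferroni recently found IDP polytopes whose $h^*$-polynomials are not unimodal. We show that, between an initial increasing stretch and a final decreasing one, the coefficients can follow any prescribed pattern of ascents and descents. In particular, every number of peaks occurs. Our polytopes have regular unimodular flag triangulations, and can be chosen either smooth or compressed with $0/1$ vertices. In the opposite direction, we prove that every IDP polytope satisfies $h^*_j\ge(2^{1/k}-1)\min(h^*_i,h^*_k)$ for $i<j<k$, so that unimodality does hold up to a factor linear in the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a lattice polytope, and let $E_P(k)$ count the lattice points of $kP$. The \emph{$h^*$-polynomial} $h^*_P(z)=h^*_0+h^*_1z+\dots+h^*_sz^s$, where $h^*_s\neq0$, is defined by
\[
 \sum_{k\ge0}E_P(k)z^k=\frac{h^*_P(z)}{(1-z)^{\dim P+1}}.
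\]
Its coefficients are nonnegative integers and $h_0^*=1$; see \cite{BR}. One says that $P$ has the \emph{integer decomposition property} (IDP) if, for all $k\geq1$, the lattice points of $kP$ are exactly the sums of $k$ lattice points of $P$. Polytopes with a unimodular triangulation are IDP. Among them are the \emph{compressed} polytopes, all of whose pulling triangulations are unimodular.

A conjecture going back to Stanley \cite{Sta}, and raised for polytopes in \cite{SVL}, predicted that $h_P^*$ is unimodal whenever $P$ is IDP; its history is surveyed in \cite{FH}. Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS,APP} proved it for Gorenstein polytopes, and showed that $h^*_k$ is weakly decreasing for $k\ge\lfloor(\dim P+1)/2\rfloor$ for every IDP polytope. Hofscheier, Kurylenko and Nill \cite{HKN} found a very ample polytope with a nonunimodal $h^*$-polynomial. Ferroni \cite{Fer} then disproved the conjecture, by exhibiting a valley $h^*_{18}>h^*_{19}<h^*_{20}$ in dimension $40$, even for a smooth polytope with a regular unimodular flag triangulation. Since then, unimodality has been proved for IDP simplices of prime normalized volume \cite{LZ} and for nearly Gorenstein IDP polytopes \cite{HM}.

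This leaves the question of which shapes do occur. Our main result is that they all do.

\begin{theorem}\label{thm:main}
Let $c_1,\dots,c_m\in\R$ and $\eps>0$. There exist a lattice polytope $P$ with a regular unimodular flag triangulation, an index $a\geq 1$ with $a+m<s=\deg h^*_P$, and a real number $\kappa>0$, such that
\[
 h^*_0<h^*_1<\dots<h^*_a,\qquad h^*_{a+m}>h^*_{a+m+1}>\dots>h^*_s,
\]
and
\[
 \bigl|h^*_{a+i}-h^*_{a+i-1}-\kappa c_i\bigr|<\eps\kappa\qquad(1\le i\le m).
\]
One can choose $P$ to be a compressed $0/1$-polytope. One can also choose it to be smooth.
\end{theorem}

A \emph{peak} is a maximal block of equal consecutive coefficients that is larger than its neighbors. Taking $c_i=\pm1$, or $c_i=\pi(i)-\pi(i-1)$, and $\eps<1/m$, we obtain the following.

\begin{corollary}
Among compressed $0/1$-polytopes, and also among smooth IDP polytopes:
\begin{enumerate}[\normalfont(a)]
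\item for every finite word $\omega$ in the symbols $+$ and $-$, there is a polytope for which the full sequence of signs of $h^*_k-h^*_{k-1}$, $1\le k\le s$, is $+\cdots+\,\omega\,-\cdots-$;
\item for every $p\ge2$, there is a polytope whose $h^*$-polynomial has exactly $p$ peaks;
\item for every permutation $\pi$ of $\{0,\dots,m\}$, there is a polytope for which some consecutive coefficients $h^*_a,\dots,h^*_{a+m}$ are in the same relative order as $\pi(0),\dots,\pi(m)$.
\end{enumerate}
\end{corollary}

To our knowledge, no IDP polytope with three peaks, and no compressed polytope with two, had been exhibited before. Without the IDP, Payne \cite{Pay} obtained arbitrarily many valleys for reflexive polytopes. Statements like (c) are called \emph{roller coaster} theorems. They are known for well-covered graphs \cite{CP} and for Artinian Gorenstein algebras \cite{HN}. For sign patterns of the coefficients of $E_P$ itself, see \cite{LTX}.

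All our polytopes belong to the class of Cayley sums of rectangular prisms studied in \cite{Fer}. We read their $h^*$-polynomials backwards, in a variable $w$, and proceed as follows.
\begin{enumerate}[\normalfont(i)]
\item A $0/1$ variant of Ferroni's matrices gives polynomials whose successive differences converge, after scaling, to the coefficients of
\[
 \Gamma(w)=\frac{(1-w)^2}{1-we^{1-w}}.
\]
This function has infinitely many poles, none of them real.
\item We construct limits of $h^*$-polynomials that take arbitrary small values at finitely many of these poles. Joins multiply $h^*$-polynomials, so we can cancel some poles and prescribe the residues at others.
\item The surviving poles produce the required pattern. A binomial factor controls the signs on one side of it, and a small perturbation of $\Gamma$ controls those on the other side.
\end{enumerate}

Theorem~\ref{thm:main} comes with no bound on the dimension, but step (i) alone gives a quantitative statement.

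\begin{theorem}\label{thm:log}
There is a constant $c>0$ such that, for all large $D$, some $D$-dimensional compressed $0/1$-polytope has an $h^*$-polynomial with at least $c\log D$ peaks.
\end{theorem}

Finally, although the pattern of the valleys is unrestricted, their depth is not.

\begin{theorem}\label{thm:depth}
If $P$ is an IDP polytope and $0\le i<j<k$, then
\[
 h^*_j\ \ge\ (2^{1/k}-1)\min(h^*_i,h^*_k)\ \ge\ \frac{\log 2}{k}\,\min(h^*_i,h^*_k).
\]
\end{theorem}

We do not know whether the factor here can be replaced by an absolute constant. Our methods also leave open the smallest dimension of a nonunimodal example, and the possible values of $a$ in Theorem~\ref{thm:main}.

\subsection*{Outline}
Section~\ref{sec:cayley} recalls the polytopes and rewrites their $h^*$-polynomials using differential operators. Sections~\ref{sec:poles}, \ref{sec:values} and~\ref{sec:main} carry out steps (i), (ii) and (iii). Theorems~\ref{thm:log} and~\ref{thm:depth} are proved in Sections~\ref{sec:log} and~\ref{sec:depth}.

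\section{Cayley sums of cubes}\label{sec:cayley}

Let $A=(a_{ij})\in\Z_{\ge0}^{n\times(d+1)}$ have no zero row. Put $\ell_i(b)=\sum_ja_{ij}b_j$ and $|b|=\sum_jb_j$. The Cayley sum of the prisms $\prod_i[0,a_{ij}]$, one for each column, is
\[
 \cC(A)=\{(x,\lambda)\in\R^n\times\R_{\ge0}^{d+1}:\ |\lambda|=1,\ 0\le x_i\le\ell_i(\lambda)\text{ for all }i\}.
\]
We use the following facts from \cite[Sections~2 and~3]{Fer}. The triangulation is obtained there from \cite[Theorem~2.8]{HPPS}.

\begin{proposition}[Ferroni]\label{prop:ferroni}
The lattice polytope $\cC(A)$ has dimension $n+d$ and admits a regular unimodular flag triangulation. It is smooth if all entries of $A$ are positive. Its $h^*$-polynomial has degree at most $n$. The numbers of lattice points in $k\,\cC(A)$ and in its relative interior are, respectively,
\[
 \sum_{b\in\Z_{\ge0}^{d+1},\,|b|=k}\ \prod_{i=1}^n(\ell_i(b)+1)
 \qquad\text{and}\qquad
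 \sum_{b\in\Z_{\ge1}^{d+1},\,|b|=k}\ \prod_{i=1}^n(\ell_i(b)-1).
\]
\end{proposition}

If $A$ is a $0/1$-matrix, then $\cC(A)$ is a $0/1$-polytope, and the functions $\lambda_j$, $x_i$ and $\ell_i(\lambda)-x_i$ take only the values $0$ and $1$ on its vertices. Thus it has lattice width one with respect to every facet, which is equivalent to being compressed \cite{Sul}.

Write $H_A(w)=w^n\,h^*_{\cC(A)}(1/w)$. This is a monic polynomial of degree $n$ with nonnegative coefficients. To compute it we use
\[
 Y(x)=Y(x;w)=(1-w)\sum_{v\ge0}w^ve^{x(1-w)v}=\frac{1-w}{1-we^{x(1-w)}}=\sum_{k\ge0}\Eu_k(w)\frac{x^k}{k!}.
\]
Here $\Eu_k(w)=(1-w)^{k+1}\sum_{v\geq 0} v^kw^v$ are the Eulerian polynomials, so $\Eu_0=1$, $\Eu_1=w$ and $\Eu_2=w+w^2$. Recall that for $k\ge1$ the polynomial $\Eu_k$ is monic of degree $k$ and vanishes at $0$. Its coefficients are nonnegative, sum to $k!$, and are unimodal and symmetric about $(k+1)/2$.

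Put $\partial=\partial/\partial x$ and $D=\partial+1-w$, and let $\partial_j$ and $D_j$ be the same operators in a variable $x_j$. Direct calculation gives
\begin{equation}\label{eq:DY}
 DY=Y^2,\qquad Y(0)=(DY)(0)=1,\qquad (D^2Y)(0)=1+w.
\end{equation}

\begin{proposition}\label{prop:operator}
We have
\begin{equation}\label{eq:operator}
 H_A(w)=\prod_{i=1}^n\Bigl(w-1+\sum_ja_{ij}D_j\Bigr)\prod_jY(x_j)\,\Big|_{x=0}.
\end{equation}
In particular, $H_A$ is multiplicative under block sums of matrices.
\end{proposition}
\begin{proof}
By Ehrhart reciprocity, the generating function of the interior lattice points is $w^{d+1}H_A(w)/(1-w)^{n+d+1}$. Writing $b=v+\mathbf 1$ in Proposition~\ref{prop:ferroni}, we get
\[
 H_A(w)=(1-w)^{d+1}\sum_{v\in\Z_{\geq0}^{d+1}}w^{|v|}\prod_{i=1}^n\Bigl(w-1+\sum_ja_{ij}(1-w)(v_j+1)\Bigr).
\]
Now $D_j$ acts on $e^{x_j(1-w)v_j}$ as multiplication by $(1-w)(v_j+1)$.
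\end{proof}

For the matrix $[\,50\cdot\mathbf 1\mid800\,I_{20}]$, formula \eqref{eq:operator} gives $849^{20}+(899^{20}-1829\cdot849^{19})w+\cdots$, in agreement with \cite{Fer}.

We call a $0/1$-matrix \emph{admissible} if it is built as follows. Start with a set of \emph{shared} columns. A \emph{row of type} $(\gamma,S)$, where $\gamma\ge2$, has ones in a set $S$ of shared columns and in $\gamma$ further \emph{private} columns, which no other row uses. By \eqref{eq:DY}, a private column can be dropped from \eqref{eq:operator} if its $D_j$ is replaced by $1$. So only the shared columns need variables, and a row of type $(\gamma,S)$ contributes the operator
\begin{equation}\label{eq:row}
 \gamma+w-1+\sum_{j\in S}D_j=\gamma+(|S|-1)(1-w)+\sum_{j\in S}\partial_j.
\end{equation}
For admissible $A$ we have $H_A(0)=\prod_i(\ell_i(\mathbf 1)-1)>0$, so that $\deg h^*_{\cC(A)}=n$.

For $R\ge1$, let $\cH_R$ be the set of uniform limits on $|w|\le R$ of positive multiples of polynomials $H_A$ with $A$ admissible. It is closed under products, and its members have nonnegative Taylor coefficients. It contains $1+w/r$ for every integer $r\geq1$, as a single row of type $(r+1,\varnothing)$ shows.

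\section{A limit and its poles}\label{sec:poles}

Take one shared column and $n$ rows of type $(\gamma,\{1\})$. By \eqref{eq:row}, the resulting polynomial is $\gamma^nK_{n,\gamma}$, where
\begin{equation}\label{eq:K}
 K_{n,\gamma}(w)=\Bigl(1+\frac{\partial}{\gamma}\Bigr)^{n}Y\,\Big|_{x=0}
 =\sum_{k\ge0}\frac{n(n-1)\cdots(n-k+1)}{\gamma^k}\,\frac{\Eu_k(w)}{k!}.
\end{equation}
Let $R\ge1$ and $0<x<1/R$, and suppose that $\gamma\to\infty$ and $n/\gamma\to x$. Since $|\Eu_k(w)|\le k!\,R^k$ for $|w|\le R$, dominated convergence shows that
\begin{equation}\label{eq:shift}
 \bigl((1+\partial/\gamma)^nY\bigr)(0)\longrightarrow Y(x),\qquad
 \bigl((1+\partial/\gamma)^nDY\bigr)(0)\longrightarrow Y(x)^2
\end{equation}
uniformly on $|w|\le R$.

Put $\Gamma_\rho(w)=(1-w)Y(\rho;w)$ and $\Gamma=\Gamma_1$. The function $\Gamma$ is regular at $w=1$, with $\Gamma(1)=2$, and is positive on $[0,\infty)$. The coefficients of $Y(1;w)$ are the increments of the renewal function of the uniform distribution on $[0,1]$, a classical object \cite[Chapter~XI]{Fel}. We prove the facts we need directly.

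\begin{lemma}\label{lem:poles}
The function $\Gamma$ has infinitely many poles. Each pole $\zeta$ is simple and satisfies $\Re\zeta>1$ and $|\Im\zeta|>2\pi$. Poles of equal modulus are equal or conjugate. As $\zeta$ ranges over the poles with $\Im\zeta>0$, the numbers
\[
 y_\zeta=\frac{\zeta-1}{\Log\zeta}=\int_0^1\zeta^t\,dt
\]
are distinct and have positive real and imaginary parts.
\end{lemma}
\begin{proof}
The poles are the zeros $\zeta\ne1$ of $e^{w-1}-w$. This entire function has order one and is not a polynomial times an exponential, so it has infinitely many zeros by Hadamard's theorem. Its derivative at $\zeta$ is $\zeta-1\ne0$. We have $\int_0^1e^{t(\zeta-1)}dt=1$, which for $\zeta\neq1$ is impossible if $\Re\zeta\le1$ or if $\zeta$ is real. Also $|\zeta|=e^{\Re\zeta-1}$, so the modulus determines the real part.

Suppose that $\Im\zeta>0$. Then $0<\arg\zeta<\pi/2$, so $\Re y_\zeta>0$ and $\Im y_\zeta>0$. Moreover $\zeta-1=\Log\zeta+2\pi ip$ for an integer $p\ge0$, and $p\ne0$ because $y_\zeta\ne1$. Hence $\Im\zeta>2\pi$. Finally, the derivative $\int_0^1te^{tx}dt$ of the map $x\mapsto\int_0^1e^{tx}dt$ has positive imaginary part on the strip $0<\Im x<\pi$. Integrating it along segments shows that the map is injective on the strip.
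\end{proof}

Lowering $\rho$ slightly creates one real pole.

\begin{lemma}\label{lem:real}
Let $\rho=1-\eta$, with $\eta>0$ sufficiently small. There are real numbers $z=1+2\eta+O(\eta^2)$ and $\alpha=4\eta+O(\eta^2)$ such that, for every $U$ holomorphic on $|w|<2$ and continuous on $|w|\le2$, and every $j\ge0$,
\[
 [w^j]\,\Gamma_\rho U=[w^j]\,\Gamma U-\alpha\,U(z)z^{-j}+O\Bigl(\eta\,2^{-j}\max_{|w|=2}|U|\Bigr).
\]
The implied constants are absolute. In particular, $[w^j]\Gamma_\rho<0$ for all large $j$.
\end{lemma}
\begin{proof}
The function $q(\rho,w)=1/Y(\rho;w)$ is entire. By Lemma~\ref{lem:poles}, the only zero of $q(1,w)$ in $|w|\le2$ is $w=1$, where $\partial_wq=-1/2$ and $\partial_\rho q=-1$. Therefore $q(\rho,w)$ has exactly one zero $z$ in this disc, which is simple, real, and equal to $1+2\eta+O(\eta^2)$. The principal part of $\Gamma_\rho=(1-w)/q$ at $z$ is $-\alpha/(1-w/z)$, with $\alpha=4\eta+O(\eta^2)$. On $|w|=2$ we have $\Gamma_\rho-\Gamma=O(\eta)$. Now integrate $(\Gamma_\rho-\Gamma)Uw^{-j-1}$ over this circle and apply the residue theorem. For the last claim, take $U=1$ and note that $[w^j]\Gamma=O(2^{-j})$.
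\end{proof}

\section{Prescribing values at the poles}\label{sec:values}

Throughout this section, $W$ is a finite nonempty set of poles of $\Gamma$ in the upper half-plane, and $\C^W$ is regarded as a real vector space.

Let $B$ be an admissible matrix with a marked shared column $j$. Let $H_B^+$ be the polynomial obtained by inserting one more factor $D_j$ in the product of operators in \eqref{eq:operator}, and put $\varphi_B=H_B^+/H_B$. Note that $\varphi_B(0)=1$, because $Y(x;0)=1$. Let $\Phi\subseteq\C^W$ be the set of the restrictions $\varphi_B|_W$, over all such $B$ for which $H_B$ has no zero in $W$.

\begin{proposition}\label{prop:cone}
Every vector of $\C^W$ is a nonnegative linear combination of elements of $\Phi$.
\end{proposition}
\begin{proof}
Otherwise $\Phi$ lies in a closed half-space. That is, there is a nonzero $\lambda\in\C^W$ such that $\Lambda(u)=\Re\sum_\zeta\lambda_\zeta u_\zeta$ is nonnegative on $\Phi$.

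Fix positive integers $L,b,p,q$, and let $K$ be a large integer. Let $B$ have shared columns $1,2,3$, the first one marked. Give it $K$ rows of type $(2,\{1,2\})$, $LK$ rows of type $(2,\{3\})$, $p$ rows of type $(2,\{2,3\})$, and $q$ rows of type $(bK,\{1\})$. The product of their operators is
\begin{equation}\label{eq:gadget}
 (3-w+\partial_1+\partial_2)^K\,(2+\partial_3)^{LK}\,(3-w+\partial_2+\partial_3)^p\,(bK+\partial_1)^q.
\end{equation}

Set $w=\zeta\in W$ and $y=y_\zeta$. As a function of $x$, $Y(x)$ is meromorphic, with simple poles at $(\Log\zeta+2\pi il)/(\zeta-1)$ for $l\in\Z$. The unique pole nearest to the origin is $1/y$. For fixed $\alpha,\beta\ge0$, Taylor's formula gives
\[
 (3-w+\partial_1+\partial_2)^K\partial_1^\alpha\partial_2^\beta\,Y(x_1)Y(x_2)\big|_{x=0}
 =K!\,[t^K]\,e^{(3-w)t}\,Y^{(\alpha)}(t)\,Y^{(\beta)}(t).
\]
As $K\to\infty$, the right-hand side is governed by the pole of order $\alpha+\beta+2$ at $t=1/y$. It is therefore nonzero for large $K$, and its ratio to the case $\alpha=\beta=0$ is asymptotic to
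\[
 (Ky)^{\alpha+\beta}\frac{\alpha!\,\beta!}{(\alpha+\beta+1)!}=\int_0^1(Ky\tau)^\alpha\,(Ky(1-\tau))^\beta\,d\tau.
\]
In the same way, the ratio of $\bigl((2+\partial)^{LK}\partial^\alpha Y\bigr)(0)$ to the case $\alpha=0$ is asymptotic to $(LKy)^\alpha$. Let $\Theta_K\neq0$ be the value obtained from the first two factors of \eqref{eq:gadget} alone. Expanding the other two factors, we find that
\[
 \frac{H_B(\zeta)}{K^{p+q}\,\Theta_K}\longrightarrow\int_0^1y^p(L+1-\tau)^p\,(b+y\tau)^q\,d\tau.
\]
Likewise, $H_B^+(\zeta)/(K^{p+q+1}\Theta_K)$ tends to the same integral with an extra factor $y\tau$.

Now fix real numbers $\sigma,\mu>0$, put $p=\lfloor\mu L\rfloor$ and $q=\lfloor\sigma b\rfloor$, and let $L,b\to\infty$. The integrand, divided by $(yL)^pb^q$, converges uniformly to $e^{\mu}e^{(\sigma y-\mu)\tau}$. Put $Z(x)=\int_0^1e^{x\tau}d\tau=(e^x-1)/x$. Since $\Lambda(K^{-1}\varphi_B|_W)\ge0$, taking the two limits gives
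\begin{equation}\label{eq:halfspace}
 \Re\sum_{\zeta\in W}\lambda_\zeta\,y_\zeta\,\frac{Z'(\sigma y_\zeta-\mu)}{Z(\sigma y_\zeta-\mu)}\ \ge\ 0
\end{equation}
for all $\sigma,\mu>0$ at which no denominator vanishes.

The zeros of $Z$ are the nonzero integer multiples of $2\pi i$. Among the $\zeta$ with $\lambda_\zeta\ne0$, choose $\zeta_0$ with $\Im y_{\zeta_0}$ maximal. By Lemma~\ref{lem:poles}, there are $\sigma_0,\mu_0>0$ with $\sigma_0y_{\zeta_0}-\mu_0=2\pi i$. For any other $\zeta$ with $\lambda_\zeta\neq0$, the number $\sigma_0y_\zeta-\mu_0$ has imaginary part in $(0,2\pi]$ and differs from $2\pi i$. So the corresponding terms of \eqref{eq:halfspace} are bounded near $(\sigma_0,\mu_0)$.

Each map $(\sigma,\mu)\mapsto\sigma y_\zeta-\mu$ is a real linear isomorphism $\R^2\to\C$. Hence \eqref{eq:halfspace} holds on a punctured neighborhood of $(\sigma_0,\mu_0)$. On that neighborhood the real part of the term of $\zeta_0$ is unbounded below, since $Z'/Z$ has a pole at $2\pi i$. This is a contradiction.
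\end{proof}

\begin{proposition}\label{prop:values}
Let $R>\max_{\zeta\in W}|\zeta|$. For $\delta$ in some neighborhood of $0\in\C^W$ there are functions $G_\delta\in\cH_R$, depending continuously on $\delta$ in the uniform norm on $|w|\le R$, such that $G_\delta(0)>0$ and $G_\delta(\zeta)=\delta_\zeta$ for all $\zeta\in W$.
\end{proposition}
\begin{proof}
Put $\nu=2|W|$. A nonzero real combination of $\Eu_1,\dots,\Eu_\nu$ has degree at most $\nu$, so it cannot vanish on $\{0\}\cup W\cup\overline W$. Thus the restrictions of $\Eu_1,\dots,\Eu_\nu$ to $W$ form a basis of $\C^W$. They are the derivatives at $x=0$ of the analytic curve $x\mapsto Y(x)|_W$, defined for $|x|<1/R$. Hence the tangent vectors of this curve at points of $(0,1/R)$ span $\C^W$. We can therefore choose $x^0\in(0,1/R)^\nu$ such that
\[
 \Psi(x_1,\dots,x_\nu)=\sum_{i=1}^\nu Y(x_i)|_W
\]
restricts to a diffeomorphism from a neighborhood of $x^0$ onto a neighborhood of $\Psi(x^0)$.

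By Proposition~\ref{prop:cone}, we may write $-\Psi(x^0)=\sum_kg_k\,\varphi_{B_k}|_W$ with $g_k>0$. For a positive integer $T$, put $n_k=\lceil Tg_k\rceil$ and
\[
 G(w;x)=\prod_kH_{B_k}^{n_k}\cdot\prod_{i=1}^\nu Y(x_i)^T\cdot\Bigl(1+w+\sum_kn_k\varphi_{B_k}+T\sum_{i=1}^\nu Y(x_i)\Bigr).
\]
We claim that $G(\,\cdot\,;x)\in\cH_R$ for $x\in(0,1/R)^\nu$. Form the block sum of $n_k$ copies of each $B_k$ and, for each $i$, of $T$ copies of the matrix behind \eqref{eq:K}, with $n=\lfloor x_i\gamma\rfloor$ and with its shared column marked. Add one row of type $(2,S)$, where $S$ consists of all the marked columns. Its operator is $1+w+\sum_{j\in S}D_j$, so the claim follows from \eqref{eq:shift} on letting $\gamma\to\infty$. Also $G(0;x)>0$, and $G$ depends continuously on $x$.

On $W$, the last factor of $G$ equals $T(\Psi(x)-\Psi(x^0))$ plus a vector that is independent of $x$ and stays bounded as $T\to\infty$. For large $T$ it therefore vanishes at some $x^*$ in our neighborhood of $x^0$. The other factors have no zero in $W$. So the map $x\mapsto G(\,\cdot\,;x)|_W$ vanishes at $x^*$ and has an invertible differential there. The inverse function theorem completes the proof.
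\end{proof}

\section{\texorpdfstring{$h^*$}{h*}-polynomials with prescribed ascents and descents}\label{sec:main}

We first obtain the pattern for a power series.

\begin{proposition}\label{prop:series}
Let $p_0,\dots,p_{m-1}\in\R$ and $0<\eps<1/10$. There are an admissible matrix $B$, an integer $N\ge2$, a number $\kappa>0$, and a number $\rho<1$ to which Lemma~\ref{lem:real} applies, such that the coefficients $t_j$ of $\Gamma_\rho H_B$ satisfy
\begin{equation}\label{eq:pattern}
\begin{aligned}
 t_j&>0 &&\text{for } 0\le j<N,\\
 |t_j-\kappa p_{j-N}|&<10\eps\kappa &&\text{for } N\le j<N+m,\\
 t_j&<0 &&\text{for } j\ge N+m.
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of residues.}
Put $p(w)=\sum_ip_iw^i$, with $p_i=0$ for $i\ge m$. By Lemma~\ref{lem:poles}, we can choose a set $\Omega$ of $m$ conjugate pairs of poles so far from the origin that
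\[
 \frac{p(w)}{\prod_{\zeta\in\Omega}(1-w/\zeta)}=\sum_{\zeta\in\Omega}\frac{\sigma_\zeta}{1-w/\zeta}
\]
differs from $p(w)$ by at most $\eps$ on $|w|\le2$. Define $s_i=\sum_\zeta\sigma_\zeta\zeta^{-i}$ for all $i\in\Z$. With $M=\sum_\zeta|\sigma_\zeta|$ and $R_0=\max_{\zeta\in\Omega}|\zeta|>2$, we have
\begin{equation}\label{eq:s}
 |s_i-p_i|\le\eps2^{-i}\quad\text{and}\quad|s_{-i}|\le MR_0^i\qquad(i\ge0).
\end{equation}

Fix an integer $r>16R_0$ with $\eps r\ge4(M+1)R_0$, and a number $R>r$ that is not the modulus of a pole. Apply Proposition~\ref{prop:values} to the set $W$ of all poles with $\Im\zeta>0$ and $|\zeta|<R$. Since $G_0$ has real coefficients, it vanishes on $W\cup\overline W$. So $F=\Gamma G_0$ has no pole in $|w|\le R$, and it is positive on $[0,R]$.

From now on $N\to\infty$, and implied constants may depend on all the choices above. Put
\[
 V(w)=\Bigl(1+\frac wr\Bigr)^{2N}=\sum_je_jw^j,\qquad \bar e_j=\binom{2N}{N}r^{-j},\qquad \kappa=\frac{e_NF(r)}{\eps}.
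\]
Then $e_j\le\bar e_j$ for all $j\in\Z$, and $\kappa=O((4/r)^N)$. Set
\[
 a_\zeta=\frac{\kappa\,\sigma_\zeta\,\zeta^N}{V(\zeta)}\quad(\zeta\in\Omega),
\]
and $a_\zeta=0$ at the other poles. As $\Re\zeta>0$, we have $|V(\zeta)|\ge1$, so $a_\zeta=O((4R_0/r)^N)$. The numbers $a_\zeta$ are compatible with conjugation. Hence for large $N$ we can choose $\delta$, with $\delta\to0$, so that the principal part of $\Gamma G_\delta$ at every pole in $|w|<R$ is $a_\zeta/(1-w/\zeta)$. By the maximum principle,
\[
 \Gamma G_\delta-\sum_{\zeta\in\Omega}\frac{a_\zeta}{1-w/\zeta}=\sum_{l\geq0}f_{N,l}\,w^l
\]
converges to $F$ uniformly on $|w|\le R$. In particular $f_{N,l}=O(R^{-l})$ and $f_{N,l}\to[w^l]F$.

\smallskip
\emph{Step 2: the coefficients for $\rho=1$.}
Let $U=G_\delta V\in\cH_R$ and $t_j^0=[w^j]\,\Gamma U$. Since
\[
 [w^j]\frac{V(w)}{1-w/\zeta}=V(\zeta)\zeta^{-j}-\sum_{l>j}e_l\zeta^{l-j},
\]
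we have $t_j^0=\kappa s_{j-N}+Q_j$, where
\[
 Q_j=\sum_{l\ge0}f_{N,l}\,e_{j-l}-\sum_{\zeta\in\Omega}a_\zeta\sum_{l>j}e_l\zeta^{l-j}.
\]
The double sum is $O((4R_0/r)^N\bar e_j)$, uniformly in $j$. For $0\le j\le N$ we have $\bar e_j\le4^Ne_j$, so there it is even $o(e_j)$. We deduce three estimates.
\begin{enumerate}[\normalfont(a)]
\item $Q_j=O(\bar e_j)$ uniformly in $j\geq0$. Indeed $e_{j-l}\le r^l\bar e_j$ and $r<R$.
\item For each fixed $i\in\Z$, we have $Q_{N+i}/\kappa\to\eps r^{-i}$. This follows by dominated convergence from $e_{N+i-l}/e_N\to r^{l-i}$.
\item Uniformly for $0\le j\le N$, we have $Q_j/e_j=F(r_j)+o(1)$, where $r_j=rj/(2N-j+1)\in[0,r]$. Indeed,
\[
 \frac{e_{j-l}}{e_j}=r^l\,\frac{j(j-1)\cdots(j-l+1)}{(2N-j+1)\cdots(2N-j+l)}
\]
lies in $[0,r^l]$ and equals $r_j^{\,l}+O(1/N)$ for each fixed $l$.
\end{enumerate}

For large $N$, it follows that $|Q_{N+i}|\le2\eps\kappa2^{-i}$ for all $i\ge0$: use (a) for $i$ beyond some constant, and (b) for the finitely many remaining $i$.

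Similarly, $Q_{N-i}\ge(M+1)\kappa R_0^i$ for all $1\le i\le N$. For $i$ below any constant this follows from (b), since $\eps r^i\ge4(M+1)R_0^i$. For $i$ beyond some constant it follows from (c), the positivity of $F$ on $[0,r]$, and the bound $e_{N-i}\ge(r/4)^ie_N\ge(4R_0)^ie_N$. That bound holds because log-concavity gives $\binom{2N}{N-i}\ge\binom{2N}{N}^{1-i/N}\ge4^{-i}\binom{2N}{N}$.

Put $u_j=\kappa2^{N-j}$. Together with \eqref{eq:s}, these estimates give
\begin{equation}\label{eq:t0}
 t_j^0\ge u_j\quad(j<N),\qquad|t_j^0-\kappa p_{j-N}|\le3\eps u_j\quad(j\ge N).
\end{equation}

\smallskip
\emph{Step 3: lowering $\rho$.}
Let $\eta=\eps\kappa/U(1)$ and $\rho=1-\eta$, and take $z$ and $\alpha$ from Lemma~\ref{lem:real}. Since $U(1)\geq G_\delta(0)$ is bounded away from zero, $\eta$ is exponentially small in $N$. Hence $z^N\to1$ and $U(z)/U(1)\to1$, so that $\alpha U(z)z^{-N}=(4+o(1))\eps\kappa$. Furthermore,
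\[
 \max_{|w|=2}|U|=U(2)=O\bigl((1+1/r)^{2N}U(1)\bigr)=o(2^NU(1)).
\]
By Lemma~\ref{lem:real}, the coefficients $t_j$ of $\Gamma_\rho U$ therefore satisfy, uniformly in $j$,
\[
 t_j=t_j^0-(4+o(1))\,\eps\kappa z^{N-j}+o(\eps u_j).
\]
Fix a large $N$. As $1<z<2$, we have $\kappa z^{N-j}\le u_j$ for $j\le N$, and $u_j\le\kappa z^{N-j}\le\kappa$ for $j\ge N$. So \eqref{eq:t0} yields
\[
 t_j\ge\tfrac12\kappa z^{N-j}\quad(j<N),\qquad t_j\le-\tfrac12\eps\kappa z^{N-j}\quad(j\ge N+m),
\]
and $|t_j-\kappa p_{j-N}|\le8\eps\kappa$ for the remaining $j$.

Finally, replace $U\in\cH_R$ by a positive multiple of some $H_B$ at uniform distance at most $\theta$ from it. By Lemma~\ref{lem:real}, this changes $t_j$ by $O(\theta z^{-j})$, uniformly in $j$. For small $\theta$ we obtain \eqref{eq:pattern}, after rescaling $\kappa$.
\end{proof}

To return to polytopes we approximate $Y(\rho)$ by the polynomials \eqref{eq:K}. The next lemma ensures that this creates no further sign changes.

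\begin{lemma}\label{lem:tail}
Let $0<\rho<1$ and $n=\lfloor\rho\gamma\rfloor$. If $j\ge1$ and $[w^j]\Gamma_\rho<0$, then $[w^j](1-w)K_{n,\gamma}\le0$, with strict inequality if $j\le n+1$.
\end{lemma}
\begin{proof}
Put $\Delta_k=[w^j](1-w)\Eu_k/k!$. By symmetry and unimodality, $\Delta_k\le0$ for $k\le2j-2$, and $\Delta_k\ge0$ for $k>2j-2$. The weights $\omega_k=n(n-1)\cdots(n-k+1)/(\rho\gamma)^k$ are nonnegative and weakly decreasing. Therefore
\[
 [w^j](1-w)K_{n,\gamma}=\sum_k\omega_k\rho^k\Delta_k\le\omega_{2j-2}\sum_k\rho^k\Delta_k=\omega_{2j-2}\,[w^j]\Gamma_\rho.
\]
This is negative unless $\omega_{2j-2}=0$. In that case every term $\omega_k\rho^k\Delta_k$ is nonpositive, and the one with $k=j-1$ is negative if $j-1\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, compressed case]
We may assume that $\eps<1$. Apply Proposition~\ref{prop:series} with $p_{m-i}=-c_i$, and with $\eps/10$ in place of $\eps$. Choose $j_0\geq1$ such that $[w^j]\Gamma_\rho<0$ for all $j\ge j_0$. Let $n=\lfloor\rho\gamma\rfloor$, and let $A$ be the block sum of $B$ and the matrix behind \eqref{eq:K}. Then $A$ is admissible, and $H_A=\gamma^nK_{n,\gamma}H_B$ has degree $s=n+\deg H_B$.

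Let $t'_j=[w^j](1-w)K_{n,\gamma}H_B$. Since $H_B$ is monic with nonnegative coefficients, Lemma~\ref{lem:tail} gives $t_j'<0$ for $j_0+\deg H_B\le j\le s+1$, whatever the value of $\gamma$. For each of the finitely many smaller $j$, we have $t'_j\to t_j$ as $\gamma\to\infty$, by \eqref{eq:shift} with $R=1$. So, for large $\gamma$, the numbers $t'_j$ with $j\le s+1$ satisfy the inequalities of Proposition~\ref{prop:series}.

For $P=\cC(A)$ we have $h^*_k-h^*_{k-1}=-\gamma^nt'_{s+1-k}$. The theorem follows, with $a=s+1-N-m$ and with $\gamma^n\kappa$ in place of $\kappa$.
\end{proof}

For smoothness we dilate and add the all-ones matrix $J$, as in \cite[Theorem~4.1]{Fer}. The matrix must first be modified, so that dilation preserves the shape of the $h^*$-polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main}, smooth case]
Let $A$ be the admissible matrix just constructed, with $s$ rows. For each row $i$, delete one of its private columns, select another one, $j(i)$, and append a new row whose only nonzero entry is a $1$ in column $j(i)$. Call the result $A'$; it has $2s$ rows. For a positive integer $u$, the polytope $P_u=\cC(uA'+J)$ is smooth and has a regular unimodular flag triangulation, by Proposition~\ref{prop:ferroni}. By \eqref{eq:operator},
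\[
 \lim_{u\to\infty}u^{-2s}H_{uA'+J}=\prod_{i=1}^{2s}\Bigl(\sum_ja'_{ij}D_j\Bigr)\prod_jY(x_j)\,\Big|_{x=0}.
\]
By \eqref{eq:DY}, we can drop column $j(i)$ and its new row from this expression if we replace $D_{j(i)}$ in row $i$ by $1+w$. In the formula for $H_A$, the two private columns and the constant $w-1$ also contribute $1+w$ to row $i$. So the limit is $H_A$, which means that
\[
 u^{-2s}\,h^*_{s+k}(P_u)\longrightarrow h^*_k(\cC(A))\qquad(0\le k\le s).
\]
For large $u$, the coefficients $h_s^*(P_u),\dots,h^*_{2s}(P_u)$ thus satisfy the required strict inequalities, with $a+s$ in place of $a$ and with $\kappa$ multiplied by $u^{2s}$.

It remains to show that $h_0^*(P_u)<\dots<h^*_s(P_u)$. Let $f(k)$ be the largest number of rows of $A'$ in which some set of at most $k$ columns has a nonzero entry. By Proposition~\ref{prop:ferroni}, $E_{P_u}(k)$ is a polynomial in $u$ of degree $f(k)$ with positive leading coefficient. The $s$ new rows need $s$ distinct columns, so for $k<s$ we have $f(k)<2s$, and hence $f(k+1)>f(k)$. Now $h_k^*(P_u)$ is $E_{P_u}(k)$ plus a combination of $E_{P_u}(0),\dots,E_{P_u}(k-1)$ with coefficients independent of $u$. For $k\le s$ it therefore has the same leading term as $E_{P_u}(k)$, and the inequalities hold for large $u$.
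\end{proof}

\section{The number of peaks}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The matrix behind $K_{n,n}$ has $n$ rows and $n^2+1$ columns, so it gives a compressed $0/1$-polytope of dimension $n^2+n$. Adding a zero column raises the dimension by one and does not change \eqref{eq:operator}. So it suffices to show that the coefficients of $(1-w)K_{n,n}$ change sign at least a constant times $\log n$ times.

We have $|n(n-1)\cdots(n-k+1)/n^k-1|\le k^2/n$ and $[w^j]\Eu_k\le j^k$. Hence
\[
 \bigl|[w^j](1-w)K_{n,n}-[w^j]\Gamma\bigr|\le\frac2n\sum_{k\geq0}\frac{k^2j^k}{k!}=\frac{2(j^2+j)e^j}{n}.
\]
By Lemma~\ref{lem:poles}, $\Gamma$ has exactly two poles $\zeta,\bar\zeta$ of smallest modulus, with $\theta=\arg\zeta\in(0,\pi/2)$. So there are $C>0$ and $\phi\in\R$ such that
\[
 [w^j]\Gamma=C|\zeta|^{-j}\bigl(\cos(j\theta+\phi)+o(1)\bigr)\qquad(j\to\infty).
\]
Among any $\lceil2\pi/\theta\rceil+1$ consecutive indices, the cosine exceeds $1/2$ at one index and is below $-1/2$ at another. If $c'>0$ is small enough, the error bound above is $o(|\zeta|^{-j})$ as $n\to\infty$, uniformly for $j\le c'\log n$. So, apart from a bounded number of initial indices, every such block in the range $j\le c'\log n$ contains a sign change.
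\end{proof}

\section{The depth of a valley}\label{sec:depth}

We use the version of Pl\"unnecke's inequality for subspaces of a field, due to Lecouvey \cite{Lec}. For completeness we include a proof, which follows Petridis \cite{Pet}. A different connection between Pl\"unnecke's inequality and Hilbert functions appears in \cite{EM}. For subspaces $X$ and $V$ of a field, $XV$ denotes the span of the products.

\begin{lemma}\label{lem:plunnecke}
Let $U$ and $V$ be nonzero finite-dimensional subspaces of a field extension of $F$. If $\dim UV\le\beta\dim U$, then $\dim V^k\le\beta^k\dim U$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Choose a nonzero subspace $X\subseteq U$ that minimizes $\beta_0=\dim XV/\dim X$, so that $\beta_0\le\beta$. We claim that $\dim CXV\le\beta_0\dim CX$ for every finite-dimensional subspace $C$, and argue by induction on $\dim C$. Write $C=C'\oplus Fc$ and $C'X\cap cX=cX'$, where $X'\subseteq X$. Then $cX'V\subseteq C'XV\cap cXV$, and so
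\begin{align*}
 \dim CXV&\le\dim C'XV+\dim XV-\dim X'V\\
 &\le\beta_0(\dim C'X+\dim X-\dim X')=\beta_0\dim CX.
\end{align*}
Taking $C=F,V,\dots,V^{k-1}$ gives $\dim V^k\le\dim XV^k\le\beta_0^k\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The Ehrhart ring $R$ of $P$ over $\C$ is a Cohen--Macaulay domain \cite{Hoc}, and it is generated in degree one because $P$ is IDP. Let $\theta_0,\dots,\theta_d$ be a linear system of parameters. Then $R$ is free over $\C[\theta_0,\dots,\theta_d]$, with a homogeneous basis having $h^*_l$ elements of degree $l$.

Inside the fraction field of $R$, let $F=\C(\theta_1/\theta_0,\dots,\theta_d/\theta_0)$, and let $V$ be the $F$-span of $R_1/\theta_0$. Then $V^l$ is the $F$-span of $R_l/\theta_0^l$. It has a basis consisting of the elements $g/\theta_0^{\deg g}$, where $g$ runs over the basis elements of $R$ of degree at most $l$. Hence $\dim_FV^l=S_l$, where $S_l=h_0^*+\dots+h_l^*$.

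Put $\delta=h_j^*/S_{j-1}$ and $\delta_0=2^{1/k}-1\geq(\log2)/k$. If $\delta\ge\delta_0$, then $h_j^*\ge\delta_0S_{j-1}\ge\delta_0h_i^*$. Suppose that $\delta<\delta_0$. Lemma~\ref{lem:plunnecke} with $U=V^{j-1}$ gives $S_k\le(1+\delta)^kS_{j-1}$. By convexity, $(1+\delta)^k-1\le\delta/\delta_0$. Therefore
\[
 h_k^*\le S_k-S_{j-1}\le\frac{\delta}{\delta_0}\,S_{j-1}=\frac{h_j^*}{\delta_0}.\qedhere
\]
\end{proof}

The same proof applies to the $h$-vector of any standard graded Cohen--Macaulay domain over an infinite field.

\end{document}
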